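# General Wireless Networks with Delayed CSI: Emulating Instantaneous CSI at a Logarithmic Price

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fading networks with arbitrary topology, path gains and traffic are studied under delayed channel state information (CSI). Suppose that each receive antenna hears at most $\Delta$ transmit antennas and that the fading is bounded. We show that every code designed for instantaneous CSI can be run with delayed CSI, at a slowdown of $\ln\Delta+O(1)$ and a power penalty that does not depend on the network size, the gains or the SNR. The slowdown factor is optimal to within an additive one. We then determine the latency that delayed CSI requires in $K$-user layered interference networks. With $R=o(\log K)$ transmission phases, the sum degrees of freedom (DoF) over all codes, linear or not, is $(1+o(1))K^{1-1/R}/R$ for any number of hops. In a single hop, a block of $O(K^{1-1/R})$ time slots achieves any fixed fraction of this value.

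## I. Introduction

The large gains of interference management rest on instantaneous CSI at the transmitters. With such knowledge, the $K$-user interference channel has $K/2$ DoF [1], and its two-hop version has $K$ [2]. Maddah-Ali and Tse [3] found that much of the gain of a *broadcast* channel survives when the CSI is completely outdated. With $K$ antennas and $K$ users, its DoF is $K/H_K$, where $H_K=1+\frac12+\cdots+\frac1K$.

Distributed transmitters are harder, since none of them can reconstruct the interference that a receiver has seen. The schemes of [4]–[6] achieve fewer than two DoF for every $K$. Abdoli and Avestimehr [7] gave the first example of scaling, with order $\log K/\log\log K$ DoF over $2K$ hops. They asked how many hops and relays scaling requires, and conjectured that $o(K)$ hops are not enough. Castanheira, Silva and Gameiro [8] later achieved about $\sqrt K/2$ DoF in one hop, using two phases of asymptotic alignment. On the converse side, [9] improved on the broadcast bound for two and three users under linear coding.

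Two questions remain behind this literature. The first is how much outdated CSI can cost *in general*. The works above treat one fully connected network at a time, at infinite SNR. The second is how much *latency* is needed to exploit it [10]. The scheme of [3] uses $K$ phases and schedules every subset of users, and that of [8] needs an unbounded symbol extension.

In this paper, we answer the first question for all networks at once. A network with delayed CSI can emulate the same network with fading coefficients *of our choice*. Each emulated time slot costs about $1+H_{\Delta-1}$ actual slots. This compares the two capacity regions at every SNR, even when neither is known. The broadcast channel shows that no factor below $H_\Delta$ is possible.

For the second question, we return to the layered networks of [7]. We give a nonlinear scheme whose block length grows at most linearly in $K$. We also prove a matching upper bound in terms of the number of phases, valid for arbitrary codes, any number of hops and full transmitter cooperation.

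Several ingredients have earlier sources. Matching channel realizations is ergodic alignment [11]. Retransmitting the difference of two matched inputs is due to Kang and Choi [6], and is the starting point of our recursion. Running many copies of a code over an emulated channel follows [12]. The short-block scheme draws on the monomials of [1], their use within a single real signal [13], and the common linear hashing of [14]. The converse uses an aligned-images collision estimate [15], and its outline resembles round elimination [16].

The paper is organized as follows. Section II gives the model and Section III the results. Section IV outlines the emulation, and Section V analyzes it. Sections VI and VII prove the lower and upper bounds for layered networks. Section VIII concludes.

## II. System Setup

A network has finitely many full-duplex nodes, each with finitely many antennas. Receive antenna $i$ hears a set $\mathcal N_i$ of at most $\Delta$ transmit antennas:
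$$y_i(t)=\sum_{j\in\mathcal N_i}h_{ij}(t)\,g_{ij}\,x_j(t)+z_i(t).$$
The path gains $g_{ij}$ are arbitrary known constants, and the noise is i.i.d. $\mathcal{CN}(0,1)$. The coefficients $h_{ij}(t)$ are i.i.d. over links and time, with a bounded density $f$ on $\mathbb C$ and a finite second moment. Each transmit antenna has average power at most $P$. Messages are independent and uniform. Each is known to some set of nodes and demanded by some set of nodes. Logarithms are binary unless written $\ln$.

**Definition 1 (Capacity regions).** The inputs of a node are functions of its messages, its past received signals and the available CSI. Decoders know the CSI of the whole block. We consider three capacity regions.

- $\mathcal C^{\rm del}(P)$: in slot $t$, all nodes know the coefficients of slots $1,\dots,t-1$.
- $\mathcal C^{\rm inst}(P)$: all nodes know all coefficients, even in advance.
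- $\mathcal C^{*}(P)$: the designer replaces $\{h_{ij}(t)\}$ by any process with values in the unit disc, independent of messages and noise and known in advance.

If $|h_{ij}|\le h_{\max}$, then $\mathcal C^{\rm inst}(P)\subseteq\mathcal C^*(h_{\max}^2P)$. Common randomness is free in $\mathcal C^{\rm del}$, since it can be extracted from the CSI of one idle slot.

The *$K$-user $N$-hop interference network* [7] has $N+1$ layers of $K$ single-antenna nodes. Consecutive layers are fully connected with $g_{ij}=1$, and source $i$ has a message $W_i$ for destination $i$.

**Definition 2 (Phases and DoF).** A code has $R$ *phases* if its block is divided in advance into $R$ consecutive intervals, and sources and relays use only the CSI of earlier intervals. $\mathsf{DoF}(K,N,R)$ is the limit superior, as $P\to\infty$, of the sum capacity of such codes divided by $\log P$.

**Definition 3 (DoF at a fixed block length).** $\mathsf{DoF}(K,N,R;\tau)$ is the supremum of those $d$ for which $R$-phase codes of fixed length $\tau$ and sum rate $(d-o(1))\log P$ have vanishing error probability as $P\to\infty$.

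Running many copies of a code side by side, phase by phase, with a random outer code for each user, gives $\mathsf{DoF}(K,N,R)\ge\mathsf{DoF}(K,N,R;\tau)$.

## III. Main Results

Our main result is proven in Sections IV and V.

**Theorem 1.** *For every $\Delta$, $f$ and $\epsilon>0$ there is a constant $\kappa$ such that, for every network, all path gains, all message sets and all $P>0$,*
$$\mathcal C^*(P)\subseteq(1+H_{\Delta-1}+\epsilon)\;\mathcal C^{\rm del}(\kappa P).$$
*If the fading is bounded, the same holds with $\mathcal C^{\rm inst}(P)$ on the left.*

**Remark 1.** No factor below $H_\Delta$ is possible, whatever $\kappa$ is. The broadcast channel with $\Delta$ antennas and $\Delta$ users has $\Delta$ DoF with instantaneous CSI and $\Delta/H_\Delta$ with delayed CSI [3, Theorems 1 and 2].

**Remark 2.** Since $\kappa$ does not depend on $P$ or the gains, it disappears from the DoF and generalized DoF regions. Under bounded fading, outdated CSI therefore shrinks these regions by at most the factor $1+H_{\Delta-1}$, in every network.

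The following corollary answers the question of [7] on hops and relays.

**Corollary 1.** *Consider a fully connected layered interference network with any number of hops and any layer sizes, whose smallest layer has $m$ nodes. Its DoF with delayed CSI lies between $m/(1+H_{m-1})$ and $m$.*

*Proof.* Keep $m$ source–destination pairs and $m$ relays per layer, and silence all other nodes. Choose every channel matrix to be the identity and apply Theorem 1. The upper bound is the cut-set bound. ∎

The next two theorems concern latency. Put
$$\rho=K^{1/R},\qquad \Lambda=R(\rho-1).$$

**Theorem 2.** *For all $K\ge2$ and $N,R,\tau\ge1$,*
$$\mathsf{DoF}(K,N,R;\tau)\ge\left(1-\frac{\lceil K^{1-1/R}\rceil+R(N-1)}{\tau}\right)\frac{K}{\Lambda+2}.$$
*The relays need no CSI.*

**Theorem 3.** *There is an absolute constant $C$ such that, whenever $\rho\ge C$,*
$$\mathsf{DoF}(K,N,R)\le\left(1+\frac{C\ln\rho}{\rho^{1/3}}\right)\frac{K^{1-1/R}}{R}$$
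*for every $N$. This remains true if all sources and relays cooperate fully.*

**Corollary 2.** *Uniformly in $N$:*

1. *If $R=o(\log K)$, then $\mathsf{DoF}(K,N,R)=(1+o(1))K^{1-1/R}/R$.*
2. *For all $R$, $\mathsf{DoF}(K,N,R)=\Theta(K/\Lambda)$. Hence a constant fraction of $K/H_K$ requires $\Omega(\log K)$ phases, and $O(\log K)$ phases suffice.*

*Proof.* Combine Theorems 2 and 3. When $\rho<C$, use instead the bound $K/H_K$ of [3] and the identity $\Lambda=\frac{\rho-1}{\ln\rho}\ln K$. ∎

**Remark 3.** The value $\sqrt K/2$ of [8] is thus asymptotically optimal for two phases. For square $K$, our scheme achieves $K/(2\sqrt K-1)$ DoF in one hop with only $2\sqrt K-1$ slots. At the other extreme, $R=\lceil\epsilon^{-1}\ln K\rceil$ and $\tau=\lceil K/\epsilon\rceil$ give $(1-O(\epsilon))K/(\ln K+2)$ DoF in one hop.

## IV. Overview of the Transmission Strategy

We solve a more general task than message delivery. Each transmit antenna holds one number, and each receive antenna wants $q$ prescribed linear combinations of the $\Delta$ numbers it can hear. Call this an *instance of level $q$*. Emulating one slot of a chosen channel is an instance of level $1$. The strategy has three steps.

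1. *Transmission.* Each instance is sent once, without precoding.
2. *Matching.* When the CSI arrives, the instances are arranged in groups of $q+1$. Within a group, each receiver's channel vectors agree modulo its desired subspace.
3. *Differencing.* Each transmitter subtracts its first number in the group from the other $q$. This requires no cooperation.

At each receiver, the $q+1$ channel vectors of a group lie in one subspace of dimension $q+1$, which contains the desired one. If the receiver learns the differences on this subspace, it can solve the whole group. Thus $q+1$ instances of level $q$ become $q$ instances of level $q+1$.

An instance of level $\Delta$ is solved by $\Delta$ repetitions. The cost per instance therefore satisfies $c_\Delta=\Delta$ and $c_q=1+\frac q{q+1}c_{q+1}$. Hence
$$c_q=q\Big(1+\sum_{k=q}^{\Delta-1}\frac1k\Big),\qquad c_1=1+H_{\Delta-1}.$$
For example, with $\Delta=4$, twelve instances become six, then four, then three. They take $12+6+4+12=34$ slots.

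## V. Analytical Details for General Networks

Add links of zero gain, with coefficients drawn from common randomness, so that $|\mathcal N_i|=\Delta$ for all $i$.

### A. Delivering Prescribed Linear Combinations

Let antenna $j$ hold $x_j=(x_j(1),\dots,x_j(B))$. Put $u_i(b)=(g_{ij}x_j(b))_{j\in\mathcal N_i}\in\mathbb C^\Delta$, and let $u_i$ be the concatenation over $b$.

**Lemma 1.** *For $1\le q\le\Delta$ and $0<\delta<1$ there is $L=L(q,\delta,\Delta,f)$ with the following property. Take any network, any matrices $A_i\in\mathbb C^{q\times\Delta}$ with orthonormal rows, and any $\eta>0$. For all large $B$, there is a linear scheme with delayed CSI and at most $c_qB$ slots such that:*

1. *Antenna $j$ spends energy at most $L\|x_j\|^2$.*
2. *Antenna $i$ estimates $(A_iu_i(b))_{b\in\mathcal G_i}$ with error $M_iu_i+N_iz_i$, where $z_i$ is its own noise. The set $\mathcal G_i$ and the matrices $M_i,N_i$ do not depend on the inputs or the noise, and $\|M_i\|\le\eta$, $\|N_i\|\le L$.*
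3. *$\Pr\{|\mathcal G_i|\ge(1-\delta)B\}\to1$ as $B\to\infty$.*

*Proof.* We use downward induction on $q$. For $q=\Delta$, send each instance $\Delta$ times. Antenna $i$ inverts the resulting $\Delta\times\Delta$ fading matrix whenever the inverse has norm at most $L$. Choose $L$ so that this has probability greater than $1-\delta$.

Now let $q<\Delta$ and $\delta'=\delta/(q+5)$. Send each instance once.

*Matching.* Complete $A_i$ to a unitary matrix by rows $A_i^\perp$, and write the fading row of antenna $i$ as
$$h_i=wA_i+eA_i^\perp,\qquad w\in\mathbb C^q,\quad e\in\mathbb C^{\Delta-q}.$$
Choose $r_0$ with $\Pr\{\|h_i\|>r_0\}\le\delta'$. Partition $\mathbb C^{\Delta-q}$ into equal cubes of diameter $\zeta\le1$. The *label* of $h_i$ is "overflow" if $\|h_i\|>r_0$, and otherwise it is the cube containing $e$. The *type* of an instance is its list of labels at all receive antennas. There are finitely many types.

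For each type of probability $p>0$, form $\lfloor(1-\delta')pB/(q+1)\rfloor$ groups of $q+1$ instances, in order of occurrence. Enough instances exist with probability tending to one. Otherwise all antennas stop and $\mathcal G_i=\emptyset$.

*Differencing.* For a group $b_0,\dots,b_q$, antenna $j$ forms $x_j(b_s)-x_j(b_0)$ for $1\le s\le q$. Let $\bar e$ be the center of the cube at antenna $i$. Append to $A_i$ a unit row $a$, orthogonal to its rows, with $\bar eA_i^\perp=\|\bar e\|a$. In case of overflow, append any such unit row. The resulting matrices $A_i'$ depend only on the type. For each type separately, apply the induction hypothesis to the differences, with parameters $\delta'$ and $\eta'$.

The total duration is at most $B+c_{q+1}qB/(q+1)=c_qB$. Differencing multiplies energy by at most $q+1$, which gives property 1.

*Reconstruction.* Ignore all errors for a moment. Antenna $i$ knows $d_s=A_i'(u_i(b_s)-u_i(b_0))$, so it can compute
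$$y_i(b_s)-(w_s,\|\bar e\|)\,d_s-y_i(b_0)=(w_s-w_0)\,A_iu_i(b_0),\qquad1\le s\le q.$$
Let $W$ be the matrix with rows $w_s-w_0$. Inverting $W$ gives $A_iu_i(b_0)$, and the $d_s$ then give every $A_iu_i(b_s)$.

*Conditioning.* Call a cube *light* if its label has probability less than $\beta$ times its volume. Every cube that occurs lies in the ball of radius $r_0+1$. So for some $\beta=\beta(\delta',\Delta,r_0)>0$, the light labels have total probability at most $\delta'$.

Given a cube that is not light, $w$ has norm at most $r_0$ and density at most $\|f\|_\infty^\Delta/\beta$. The labels at other antennas are independent of $w$. Given all types, the vectors $w_s$ are independent. Since $\{\det W=0\}$ is a Lebesgue null set, there is $\sigma_0$ such that $\|W^{-1}\|>\sigma_0$ has conditional probability at most $\delta'$. None of $r_0,\beta,\sigma_0$ depends on $\zeta$, on $A_i$ or on the network.

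*Losses.* Antenna $i$ discards the ungrouped instances. It also discards each group that has an overflow or light label, has $\|W^{-1}\|>\sigma_0$, or has lost a difference. By the law of large numbers, with probability tending to one, the discarded fraction is at most
$$\delta'+2\delta'+\delta'+q\delta'+o(1)<\delta .$$

On the remaining groups, reconstruction is a linear map whose norm is bounded in terms of $q,r_0,\sigma_0$. It is fed three kinds of error: the noise, the errors in the $d_s$, and the terms $(e_s-\bar e)A_i^\perp u_i(b_s)$. The last have modulus at most $\zeta\|u_i(b_s)\|$. This bounds $\|N_i\|$ as required, and $\|M_i\|\le\eta$ once $\zeta$ and $\eta'$ are small. ∎

### B. Proof of Theorem 1

Fix $\delta\le1/3$ with $3\delta c_1\le\epsilon$, and take $L$ from Lemma 1 with $q=1$. Consider a code for $\mathcal C^*(P)$ of length $n$ and error probability at most $\epsilon_0$.

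Replace each input of modulus above $X$ by zero. The inputs have finite second moments, so this alters the execution with probability $o(X^{-2})$. We may therefore assume bounded inputs, power at most $2P$, and error probability at most $2\epsilon_0$.

Draw the designer's coefficient rows $a_i(1),\dots,a_i(n)$ from common randomness. We run $B_0$ copies of the code, all with these coefficients. Slot $t$ of all copies is emulated before slot $t+1$, which preserves causality.

*Emulating one slot.* Let $B=\lceil(1+3\delta)B_0\rceil$. Draw a fresh common matrix $\Phi\in\mathbb C^{B\times B_0}$ with i.i.d. $\mathcal{CN}(0,1/B_0)$ entries. If $v_j\in\mathbb C^{B_0}$ lists the inputs of antenna $j$ in the copies, set $x_j=\sqrt\mu\,\Phi v_j$, where $\mu=9\Delta L^2/\delta^2$. Apply Lemma 1 with a unit row $A_i$ satisfying $a_i(t)=\|a_i(t)\|A_i$, and wait one slot for the last CSI.

After rescaling, antenna $i$ has estimates of the entries indexed by $\mathcal G_i$ of $\Phi\sum_ja_{ij}(t)g_{ij}v_j$. The set $\mathcal G_i$ is independent of $\Phi$, and $|\mathcal G_i|\ge(1+\delta)B_0$ with probability tending to one.

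For $\lambda>1$, the extreme singular values of such a Gaussian matrix with $\lambda B_0$ rows converge to $\sqrt\lambda\pm1$ [17]. Hence, with probability tending to one, $\|\Phi\|\le3$ and every submatrix $\Phi_{\mathcal G_i}$ has least singular value at least $\delta/3$. Applying the pseudoinverse, antenna $i$ obtains
$$\sum_ja_{ij}(t)g_{ij}v_j+\text{bias}+\text{noise}.$$

Since $\|a_i(t)\|^2\le\Delta$, the choice of $\mu$ makes each noise entry a circular Gaussian of known variance at most one. The antenna adds independent noise to raise each variance to exactly one. Within a copy, these noises are independent across antennas and independent of the past.

The bias has squared norm $O(\eta^2B_0)$. The implied constant may depend on the network and the code, but not on $\eta$ or $B_0$. Shifting a standard Gaussian by $b$ changes its law by $O(|b|)$ in total variation. So each copy can be coupled with an ideal execution, and the probability that they differ, averaged over copies, is $O(n\eta)+o(1)$.

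*Error probability.* Take $\eta$ small and then $B_0$ large. The expected fraction of copies in error is at most $3\epsilon_0$. It exceeds $\sqrt{\epsilon_0}$ with probability at most $3\sqrt{\epsilon_0}$. Protect each message across the copies by an outer code correcting a fraction $\sqrt{\epsilon_0}$ of errors. Shift its symbols by common randomness, so that every copy sees independent uniform messages. By the Gilbert–Varshamov bound, the outer rate tends to one as $\epsilon_0\to0$.

*Rate and power.* The scheme takes between $nB$ and $n(c_1B+1)$ slots. The slowdown is therefore asymptotically at most $c_1(1+3\delta)\le c_1+\epsilon$. Because the inputs are bounded, the coupling shows that the copies have average power at most $3P$. The expected energy of an antenna is thus at most $3\mu LnBP$. We may take $\kappa=3\mu L$, which depends only on $\Delta$, $f$ and $\epsilon$. ∎

## VI. Layered Networks: Achievability with Short Blocks

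Matching requires very long blocks. To prove Theorem 2, we replace it by a hash computed on each input separately. Symbols are reused from this point on.

Every relay amplifies and forwards with gain $(K^2\mathbb E|h|^2+1)^{-1/2}$, which meets the power constraint for $P\ge1$. Each phase ends with $N-1$ slots that empty the pipeline. The network then acts as a single hop $y=Gx+z$. The matrices $G$ are i.i.d. with a density on $\mathbb C^{K\times K}$, and the law of $(G,z)$ does not depend on $P$.

Let $\mathbb G$ denote the Gaussian integers.

**Definition 4 (Task $(q,\ell)$).** Source $j$ holds $x_j\in\mathbb G$ with $|x_j|\le P^{\ell/2}$. Destination $i$ must output $A_ix$, where $A_i\in\mathbb Z^{q\times K}$ does not depend on $P$. The task is *feasible* with given phase lengths if, for all such matrices, some scheme with common randomness and peak power $P$ has error probability tending to zero as $P\to\infty$, uniformly in $x$.

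### A. Final Delivery

**Lemma 2.** *Task $(q,\ell)$ is feasible in one phase of $m>K\ell$ slots.*

*Proof.* Use independent codebooks with entries uniform on the disc of radius $\sqrt P$. Each destination seeks a tuple $x$ that explains all its observations to within $\log P$. The true tuple does so with probability tending to one. Given the channel, a wrong tuple then does so with probability $O((\log^2P/P)^m)$. There are $O(P^{K\ell})$ tuples. ∎

### B. Shortening the Inputs

**Lemma 3.** *Let $p,m$ be positive integers, $0<\ell<m$, and $\ell'>\ell q/(q+p)$. If task $(q+p,\ell')$ is feasible, then task $(q,\ell)$ is feasible with one additional initial phase of $pm$ slots.*

*Proof.* Put
$$\omega=\log P,\qquad Q=\lceil P^{\ell/(2m)}\rceil+1,\qquad d=pK^2.$$
Let $a\ge K$ be an integer bounding the $\ell_1$ norm of every row of every $A_i$. Fix $\theta>q/(q+p)$ with $\theta\ell<\ell'$. Choose integers $D$ and $M>12a$ so large that
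$$\theta\ell\,(1+1/D)^d\,\frac{\log(2aM+1)}{\log(M/12a)}<\ell'.\tag{1}$$
Let $\eta=4a/M$, and let $n$ be the least integer with $(3\eta)^{nD^d}\le Q^{-\theta}$.

*Transmission.* Split each input into $m$ signed base-$Q$ digits, whose real and imaginary parts have modulus below $Q$. By linearity, it suffices to solve the task for each digit. Let $x$ now denote one vector of digits.

The sources send $\omega^2x$ in $p$ slots. This meets the power constraint for large $P$, as $\ell<m$. After scaling, destination $i$ has
$$y_i=G_ix+z_i/\omega^2,\qquad G_i\in\mathbb C^{p\times K}.$$
Draw $Z\in\mathbb C^{p\times q}$ with i.i.d. entries uniform on the unit disc, and put $E_i=G_i-ZA_i$. Let $\xi\in\mathbb C^d$ list the entries of $E_1,\dots,E_K$. The pair $(\xi,Z)$ has a density, and it is known to the sources after the phase.

*Hashing.* Draw $\gamma_1,\dots,\gamma_n$ independently and uniformly from the disc of radius $\omega$. For $\nu\le n$ and $\alpha\in\{0,\dots,D\}^d$, source $j$ computes
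$$u_j(\nu,\alpha)=\lfloor M\gamma_\nu\xi^\alpha x_j\rfloor\bmod M .$$
Here $\xi^\alpha$ is a monomial, and rounding and reduction act on real and imaginary parts separately.

Let $I=\{0,\dots,D-1\}^d$, and let $\mathbf 1_{i\sigma j}$ be the unit vector that indexes the entry $E_i(\sigma,j)$ in $\xi$. For all $\nu$ and all $\alpha\in I$, destination $i$ will be given
$$\sum_jA_i(\sigma,j)\,u_j(\nu,\alpha)\quad(\sigma\le q),\qquad\sum_ju_j(\nu,\alpha+\mathbf 1_{i\sigma j})\quad(\sigma\le p).\tag{2}$$
Write $\langle v\rangle$ for the distance from $v$ to $\mathbb G$ in the maximum norm of $\mathbb R^2$. Divided by $M$, the numbers (2) are within $a/M$ of the entries of $\gamma_\nu\xi^\alpha(A_ix,E_ix)$ in this distance.

*Delivering the hashes.* Source $j$ packs its hashes, for all $m$ digits, into one $x_j'\in\mathbb G$ in base $B=2aM+1$. Each digit and each $\nu$ occupy a run of $T=(D+1)^d$ positions. Within a run, $\alpha$ has position $\operatorname{pos}(\alpha)=\sum_k\alpha_k(D+1)^{k-1}$.

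Form $A_i'$ by appending to $A_i$ the $p$ rows $\big(B^{T-\operatorname{pos}(\mathbf 1_{i\sigma j})}\big)_{j\le K}$. This integer matrix depends on neither $P$ nor the channel. In $A_i'x'$, all digit sums have real and imaginary parts in $[-aM,aM]$, so they can be read from the balanced base-$B$ expansion. They include all the numbers (2).

By (1), $|x_j'|\le2B^{mnT}\le P^{\ell'/2}$ for large $P$. Delivering $A_i'x'$ is therefore task $(q+p,\ell')$.

*Decoding.* Destination $i$ seeks $v\in\mathbb G^q$, with entries of modulus at most $2aQ$, such that every $\gamma_\nu\xi^\alpha(v,\,y_i-Zv)$ matches the scaled values (2) to within $2a/M$. The true value $v=A_ix$ passes with probability tending to one, since $y_i-Zv=E_ix+z_i/\omega^2$ and $|\gamma_\nu|\le\omega$.

Suppose two candidates pass. Their difference $w\ne0$ has entries of modulus at most $4aQ$, and all entries of $w$ and of $Zw$ lie in
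$$\mathcal B=\{v\in\mathbb C:\ \langle\gamma_\nu\xi^\alpha v\rangle\le\eta\ \text{ for all }\nu\le n,\ \alpha\in I\}.$$
Appendix A shows that such a $w$ exists with probability tending to zero. This event does not depend on $x$. ∎

### C. Achievable DoF

*Proof of Theorem 2.* Let $q_r=\lceil\rho^{r-1}\rceil$ for $1\le r\le R+1$, so that $q_1=1$ and $q_{R+1}=K$. Fix $0<s_1<\dots<s_R<s$.

For $r<R$, Lemma 3 reduces task $(q_r,s_r/q_r)$ to task $(q_{r+1},s_{r+1}/q_{r+1})$ in $(q_{r+1}-q_r)\lceil s/q_r\rceil$ slots. If $q_{r+1}=q_r$, the phase is empty. Lemma 2 completes the last task in $\lceil Ks/q_R\rceil$ slots. The total is at most
$$s\Big(1+\sum_{r=1}^R\frac{q_{r+1}-q_r}{q_r}\Big)+q_R .$$
Write $q_r=\rho^{r-1}+\epsilon_r$, where $0\le\epsilon_r<1$ and $\epsilon_1=\epsilon_{R+1}=0$. Summation by parts gives
$$\sum_{r=1}^R\frac{q_{r+1}-q_r}{q_r}\le\sum_{r=1}^R\frac{q_{r+1}-q_r}{\rho^{r-1}}=\Lambda+\sum_{r=2}^R\epsilon_r(\rho^{2-r}-\rho^{1-r})<\Lambda+1 .$$
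The scheme therefore fits in $\tau$ slots if $s=(\tau-q_R-R(N-1))/(\Lambda+2)$, which we may assume positive.

In the first task, let $A_i$ be the $i$th unit row. Each user then conveys $s_1\log P+O(1)$ bits. Fix the best realization of the common randomness and let $s_1\uparrow s$. ∎

The count $2\sqrt K-1$ in Remark 3 is the case $R=2$, $s=1$ of these phase lengths.

## VII. Layered Networks: Upper Bound for Arbitrary Codes

We follow the uncertainty that a user has about its message when helped by about $k$ other users. Initially it vanishes only for $k>K$, and at the end it must vanish for $k=1$. We show that lowering this threshold by a large factor costs about that many slots per symbol.

### A. Preliminaries

Relabel the users by a uniformly random permutation $\pi$. All entropies are conditioned on $\pi$, on all CSI, and on the noise of the first $N-1$ hops. The input $x(t)\in\mathbb C^K$ of the last hop is then a function of the messages. Every message has entropy $s$, where $Ks/\tau$ is the sum rate.

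We write $\lesssim$ for an inequality up to $O(\tau\log\log P)$, with a constant independent of $\tau$ and $P$. For each $P$, we take $\tau$ large enough that the Fano terms are $O(\tau)$.

Put $X(t)=\lfloor x(t)\rfloor$ and $Y_i(t)=\lfloor h_i(t)X(t)\rfloor$. Let $X^r$ and $Y_i^r$ be their restrictions to phase $r$. The actual output differs from $Y_i(t)$ by the noise plus a term of bounded second moment. It therefore carries only $O(\tau)$ additional bits about the messages. Fano's inequality and the power constraint give
$$H(W_i\mid Y_i^{\le R})\lesssim0,\qquad\sum_{r}t_r\lesssim\tau\log P,\quad\text{where }t_r=H(Y_1^r).\tag{3}$$

Let $S_i^r=(W_i,Y_i^{\le r})$ and $[m]=\{1,\dots,\min(m,K)\}$. A variable is *$r$-blind* if it does not depend on the last-hop CSI of phase $r$ or later. We use two symmetries.

- **(S1)** Relative to variables that depend on $\pi$ only through the first $m$ labels, users $m+1,\dots,K$ are interchangeable.
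- **(S2)** If $U$ is $r$-blind, then $H(U,Y_A^r)$ depends on the set $A$ only through $|A|$.

The next lemma, proven in Appendix B, extracts what $k$ receivers have in common.

**Lemma 4.** *For every discrete $r$-blind $U$ and every $k\le K$, there is a discrete $r$-blind $F$ with*
$$H(F\mid U)+kH(Y_1^r\mid F,U)\lesssim H(Y_{[k]}^r\mid U).$$
*If $U$ depends on $\pi$ only through the first $m$ labels, so does $F$.*

Fix an integer $L\ge2$, and let $Z_0^r$ be constant. For $1\le m\le K$, obtain $F_m^r$ from Lemma 4 with $U=(Z_{m-1}^r,S_m^{r-1})$ and $k=\lceil m/L\rceil$. Set
$$Z_m^r=(Z_{m-1}^r,S_m^{r-1},F_m^r),\qquad E_r(m)=H(Y_1^r\mid Z_m^r).$$
For $m>K$, set $Z_m^r=Z_K^r$. Expanding $H(F,Y^r_{[k]}\mid U)$ in both orders and using Lemma 4 and (S2) gives:

- **(a)** $H(Z_m^r\mid S_{[m]}^r)\lesssim0$, by induction on $m$.
- **(b)** $|A|\,E_r(m)\lesssim H(Y_A^r\mid Z_m^r)$ if $m\le K$ and $|A|\le\lceil m/L\rceil$.
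- **(c)** $H(F_m^r\mid Z_{m-1}^r,S_m^{r-1})\lesssim\lceil m/L\rceil\,(E_r(m-1)-E_r(m))$.

For $r\ge1$, define the residual uncertainty
$$b_r(k)=H\big(W_K\mid Z_{Lk}^r,\,Y^r_{[\lfloor k/L\rfloor]},\,Y_K^{\le r}\big)\quad\text{if }Lk<K,$$
and $b_r(k)=0$ otherwise. Put $b_0(k)=s$ for $k\le K$, and $b_0(k)=0$ otherwise. Each $b_r$ is nonincreasing and at most $s$.

### B. The Cost of Helping Many Users

**Lemma 5.** *Let $0\le r<R$ and $1\le a<K$. Let $V$ be discrete and depend on $\pi$ only through the first $a$ labels. Put $g=H(W_K\mid V,S_{[a]}^r,Y_K^{\le r})$. For every integer $a'\ge a$,*
$$\sum_{La<k\le a'}(b_r(k)-g)\lesssim\Big(1+\frac1L\Big)J,\qquad J=I(V;S^r_{[La']}\mid S^r_{[a]}).$$

*Proof.* For $r=0$, sum the inequalities $I(V;W_k\mid W_{[k-1]})\ge s-g$ over the indices $k\le K$ in the range. The other terms are nonpositive.

Let $r\ge1$. We omit the nonpositive terms with $Lk\ge K$, and write $Z_m=Z_m^r$ and $U=Y_{[a]}^r$. For $L(k-1)<m\le Lk$,
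$$\begin{aligned}I(V;Z_m\mid Z_{m-1},U)+I(V;Y_m^r\mid Z_m,U)&\ge I(V;W_m\mid Z_{m-1},U,Y_m^{\le r})\\&\ge b_r(k)-g.\end{aligned}\tag{4}$$
The last step uses (S1), the inequality $a\le\lfloor k/L\rfloor$, and the fact that $(Z_{m-1},U)$ contains $S_{[a]}^r$.

By the chain rule and (a), the first terms on the left of (4), summed over all these $m$, are $\lesssim J$.

For the second terms, fix $\theta\in\{1,\dots,L\}$ and put $m_k=L(k-1)+\theta$. Let $D_k$ collect the $Y^r_{m_{k'}}$ with $La<k'<k$. Together, $U$, $D_k$ and $Y^r_{m_k}$ involve at most $k$ receivers. So (b) gives $I(Y^r_{m_k};U,D_k\mid Z_{m_k})\lesssim0$, and hence
$$I(V;Y^r_{m_k}\mid Z_{m_k},U)\lesssim I(V;Y^r_{m_k}\mid Z_{m_k},U,D_k).$$
By the chain rule and (a), the sum over $k$ of the right side is $\lesssim J$. Summing (4) over $k$ and the $L$ values of $\theta$ gives $L\sum_k(b_r(k)-g)\lesssim J+LJ$. ∎

### C. Proof of Theorem 3

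Let $n=\lfloor\rho\rfloor\ge8$ and $L=\lfloor n^{1/3}\rfloor$. Define
$$\Phi_r=\sum_{y\ge L}\frac{b_r(y)}{y+1},\qquad\lambda=\Big(1+\frac1L\Big)\Big(1+\frac{2\ln n}L\Big).$$

*Phase $r<R$.* Put $\delta(y)=E_r(L(y-1))-E_r(Ly)\ge0$, so that $\sum_y\delta(y)\le t_r$. Take $y\ge L$ with $Ly<K$, and let $j=\lfloor y/L\rfloor+1\le2y/L$. Apply Lemma 5 at index $r-1$ with
$$a=Ly,\qquad a'=ny,\qquad V=(F_1^r,\dots,F_{Ly}^r,Y_{[j]}^r).$$
By (S2), $g=b_r(y)$. Moreover,
$$J\le\sum_{m\le Ly}H(F_m^r\mid Z_{m-1}^r,S_m^{r-1})+H(Y^r_{[j]}\mid Z^r_{Ly})-H(Y^r_{[j]}\mid Z^r_{Lny}).$$
Using (c) and (b), we obtain
$$\sum_{L^2y<k\le ny}\big(b_{r-1}(k)-b_r(y)\big)\lesssim\Big(1+\frac1L\Big)\Big[\sum_{y'\le y}y'\delta(y')+\frac{2y}L\sum_{y<y'\le ny}\delta(y')\Big].\tag{5}$$
When $Ly\ge K$, the left side is zero, so (5) holds for all $y\ge L$.

Multiply (5) by $1/(y(y+1))$ and sum over $y\ge L$. The right side becomes at most $\lambda t_r$, because
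$$\sum_{y\ge y'}\frac1{y(y+1)}=\frac1{y'},\qquad\sum_{y'/n\le y<y'}\frac1{y+1}\le\ln n .$$
On the left, $b_r$ contributes $-(n-L^2)\Phi_r$.

Write $b_{r-1}$ as a nonnegative combination of step functions $\mathbf 1\{k\le v\}$, with total weight at most $s$. One step contributes at least
$$\sum_{y=L}^{v}\frac{(n-L^2)y-(ny-v)^+}{y(y+1)} .$$
This sum is empty if $v<L$. For $v\ge L$,
$$\sum_{y=L}^v\frac{(ny-v)^+}{y(y+1)}\le\int_{v/n}^{v+1}\frac{nx-v}{x^2}\,dx\le n\ln n-n+1+\frac nL .$$
Therefore
$$(n-L^2)(\Phi_{r-1}-\Phi_r)\lesssim\lambda t_r+s\Big(n\ln n-n+1+\frac nL\Big).\tag{6}$$

*Phase $R$.* Apply Lemma 5 at index $R-1$ with $a=1$, $a'=K$ and $V=Y_1^R$. By (S2) and (3), $g\lesssim0$. Hence $\sum_{k>L}b_{R-1}(k)\lesssim\lambda t_R$. For a step at $v\ge L$, the inequality $\ln x\le x-1$ gives
$$n\sum_{y=L}^v\frac1{y+1}\le n\ln\frac{v+1}L\le(v-L)+\Big(n\ln\frac nL-n+L+1\Big).$$
The last bracket is nonnegative. Decomposing $b_{R-1}$ into steps, we get
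$$(n-L^2)\Phi_{R-1}\lesssim\lambda t_R+s\Big(n\ln\frac nL-n+L+1\Big).\tag{7}$$

*Summation.* Since $K\ge n^R$,
$$\Phi_0\ge s\ln\frac K{L+1}\ge s\Big(R\ln n-\ln L-\frac1L\Big).$$
Add (7) and the inequalities (6), and use (3). The terms $Rn\ln n$ and $n\ln L$ cancel, leaving
$$sR\Big(n-L^2\ln n-L-1-\frac{2n}L\Big)\lesssim\lambda\tau\log P .$$
The bracket is $\rho(1-O(\rho^{-1/3}\ln\rho))$, and $\lambda=1+O(\rho^{-1/3}\ln\rho)$. The sum rate is $Ks/\tau$, so letting $P\to\infty$ proves the bound. The argument allowed $x(t)$ to be any function of all the messages, so it covers full cooperation. ∎

## VIII. Concluding Remarks

Up to a fixed power penalty, the logarithmic loss found in [3] for the broadcast channel is essentially the worst that outdated CSI can cause in any network with bounded fading. In layered interference networks, the order of the DoF is set by the number of phases and does not depend on the number of hops.

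Several questions remain open. The best factor in Theorem 1 lies between $H_\Delta$ and $1+H_{\Delta-1}$, and we have not determined it. The constant $\kappa$ was not optimized and grows quickly with $\Delta$. The short-block scheme approaches its DoF only at very high SNR. Finally, the least block length that achieves order $K/\log K$ DoF in one hop lies between $\Omega(\log K)$ and $O(K)$.

## Appendix A: Uniqueness of Decoding in Lemma 3

First fix $\xi$ with algebraically independent entries, as holds for almost every $\xi$. Let $Z$ be uniform on the unit polydisc, independently of the $\gamma_\nu$.

For $|v|\ge1$, the point $\gamma_\nu v$ is uniform on a disc of radius at least $\omega$. A nontrivial character of $(\mathbb C/\mathbb G)^I$, evaluated at $(\gamma_\nu v\,\xi^\alpha)_{\alpha\in I}$, equals $\exp(2\pi\sqrt{-1}\operatorname{Re}(c\gamma_\nu v))$. Here $c$ is a nontrivial $\mathbb G$-combination of monomials in $\xi$, so $c\neq0$. The mean of this character tends to zero as $P\to\infty$, uniformly in $|v|\ge1$.

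By Weyl's criterion, the probability that all coordinates are within $\eta$ of $\mathbb G$ tends to $(2\eta)^{2D^d}$, uniformly in $|v|\ge1$. By independence over $\nu$, for large $P$,
$$\Pr\{v\in\mathcal B\}\le(3\eta)^{2nD^d}\le Q^{-2\theta}\qquad\text{for all }|v|\ge1 .$$

Consider the powers of two $1\le\varrho\le8aQ$. Let $N_\varrho$ be the number of nonzero points of $\mathcal B\cap\mathbb G$ of modulus at most $\varrho$, plus the area of $\mathcal B\cap\{1\le|v|\le q\varrho\}$. Then $\mathbb EN_\varrho=O(\varrho^2Q^{-2\theta})$. There are $O(\omega)$ scales. By Markov's inequality, with probability $1-O(1/\omega)$,
$$N_\varrho\le\omega^2\varrho^2Q^{-2\theta}\quad\text{for all }\varrho .$$

Fix such $\gamma_\nu$, and consider $w\in(\mathcal B\cap\mathbb G)^q$ whose largest entry has modulus in $(\varrho/2,\varrho]$. There is no such $w$ if $N_\varrho<1$. Otherwise there are at most $(2N_\varrho)^q$.

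For each of them, the $p$ entries of $Zw$ are independent, with modulus at most $q\varrho$ and density at most $4/(\pi\varrho^2)$. Each entry therefore lies in $\mathcal B$ with probability at most $4(\pi+N_\varrho)/(\pi\varrho^2)=O(N_\varrho/\varrho^2)$. The union bound gives
$$O\Big(\sum_\varrho N_\varrho^{q+p}\varrho^{-2p}\Big)=O\big(\omega^{2(q+p)}Q^{2q-2\theta(q+p)}\big)\to0 .$$

Let $\phi_P(\xi,Z)$ be the probability, over the $\gamma_\nu$, that a bad $w$ exists. We have shown that its integral over $Z$ tends to zero for almost every $\xi$. So $\phi_P\to0$ in Lebesgue measure on bounded sets. The actual pair $(\xi,Z)$ has a density that does not depend on $P$, and $0\le\phi_P\le1$. Hence $\mathbb E\phi_P\to0$. ∎

## Appendix B: Proof of Lemma 4

Let the phase have $n\le\tau$ slots. Condition on $U$ and on all the standing conditioning variables, except the last-hop CSI of phases $r,\dots,R$. Let $\mu$ be the conditional law of $X=X^r$. The channel rows of the phase are independent of $X$.

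For $e\in\{0,1,2,\dots\}^n$, put
$$|e|=\sum_te_t,\qquad w(e)=\prod_t\frac1{(e_t+1)(e_t+2)} ,$$
so that $\sum_ew(e)=1$. Let $Q_e(x)$ be the dyadic cell containing $x$ that has side $2^{e_t}$ in each real coordinate of slot $t$. Let $Q_e^+(x)$ be its union with the adjacent cells. Each cell belongs to $9^{Kn}$ such unions, so
$$\mathbb E\,\frac{\mu(Q_e^+(X))}{\mu(Q_e(X))}\le9^{Kn}.\tag{8}$$
Define
$$M(x)=\max_e\ \frac{4^{-k|e|}\,\mu(Q_e(x))}{w(e)} .$$
Let $e(x)$ be the first maximizer in a fixed enumeration, and set $F=(e(X),Q_{e(X)}(X))$. This variable is $r$-blind. It depends on $\pi$ only through the labels on which $U$ does.

*Lower bound on the output entropy.* For inputs $x,x'$, let $e_t\ge0$ be the least integer such that all real coordinates of $x(t)-x'(t)$ have modulus below $2^{e_t}$. Since $f$ is bounded, a given receiver has the same rounded output for both inputs in slot $t$ with probability at most $c\,4^{-e_t}$, where $c=\max(1,8\pi\|f\|_\infty)$. These events are independent across slots and receivers.

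Let $p(x,h)$ be the $\mu$-mass of the inputs that give the same $Y^r_{[k]}$ as $x$ under channel $h$. Then
$$\mathbb E_h\,p(x,h)\le c^{kn}\sum_e4^{-k|e|}\mu(Q_e^+(x))\le c^{kn}M(x)\sum_ew(e)\frac{\mu(Q_e^+(x))}{\mu(Q_e(x))}.$$
Apply Jensen's inequality twice, use (8), and average over the conditioning. This gives
$$H(Y_{[k]}^r\mid U)=\mathbb E[-\log p(X,h)]\ge\mathbb E[-\log M(X)]-O(\tau).\tag{9}$$

*Upper bound on the cost of $F$.* Write $e=e(X)$. The weights $w(e)\mu(Q)$ form a probability distribution on pairs $(e,Q)$, so
$$H(F\mid U)\le\mathbb E\big[-\log\big(w(e)\mu(Q_e(X))\big)\big].$$
Given $F$ and the channel, $Y_1(t)$ takes $O((1+\|h_1(t)\|^2)4^{e_t})$ values. Hence $H(Y_1^r\mid F,U)\le2\mathbb E|e|+O(\tau)$. Adding the two bounds,
$$H(F\mid U)+kH(Y_1^r\mid F,U)\le\mathbb E[-\log M(X)]+2\,\mathbb E\log\frac1{w(e)}+O(\tau).\tag{10}$$

*The remaining term.* Since $\log(1/w(e))\le|e|+2n$, we have $-\log M(X)\ge|e|-2n$. By (9) and the power constraint, $\mathbb E|e|=O(\tau\log P)$. Concavity then gives
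$$\mathbb E\log\frac1{w(e)}\le2\tau\log\Big(2+\frac{\mathbb E|e|}\tau\Big)=O(\tau\log\log P).$$
Together with (9) and (10), this proves the lemma. ∎
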